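\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem*{PropositionD}{Proposition D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
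\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\advance\evensidemargin-.5in
\advance\oddsidemargin-.5in
\advance\textwidth1in

\begin{document}
\title{On the toric degeneration of splitting noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noncommutative crepant resolution is \emph{splitting} if it is built from modules of rank one; in physics, these are the quiver gauge theories whose gauge groups have equal rank. Dimer models provide examples with toric center. We show that dimer models arise even when no torus action is assumed. Let $A$ be a splitting resolution of an arbitrary Gorenstein threefold singularity $Z$. We
\begin{itemize}
\item show that the associated graded algebra of $A$ along any crepant divisor over the closed point is again a splitting resolution, with the same quiver;
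\item show that degenerating along all such divisors, when there is at least one, yields a consistent dimer algebra, apart from two families whose centers we describe; and
\item deduce that $Z$ degenerates to a toric singularity whenever there are at least two such divisors.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Beil showed that square superpotential algebras are noncommutative crepant resolutions (NCCRs) of toric threefold singularities \cite{Beil}. The same holds for all consistent dimer algebras, and every Gorenstein toric threefold singularity is obtained in this way \cite{Br,Bo1}. These algebras are endomorphism rings of sums of rank one modules, so their generic simple modules have dimension vector $(1,\dots,1)$. Following \cite{IN}, we call such an NCCR \emph{splitting}.

We consider the converse problem: which threefold singularities have a splitting NCCR, and what are these algebras? Bocklandt proved that they are dimer algebras if the center is assumed to be toric \cite{Bo1,Bo2}. The center need not be toric, however, or even quasi-homogeneous. We will show that a torus action can nevertheless be produced from the rank condition alone.

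Let $(Z,\m)$ be the local ring of a closed point of a normal Gorenstein threefold, and let $A$ be a splitting NCCR of $Z$, with quiver $Q$ and superpotential $W$. By a \emph{crepant divisor} of $Z$ we mean a divisor $E$ over $\Spec Z$ with discrepancy zero and center $\m$. These are the compact divisors on any crepant resolution; let $g$ be their number. We have $g=0$ precisely when $Z$ is compound Du Val \cite[\S5.3]{KM}, and we assume from now on that $g\geq1$.

Each cycle of $Q$ defines a nonzero function on the singularity. Its order of vanishing along $E$ gives a class $\gamma_E\in H^1(Q,\mathbb Z)$. In sections \ref{helix} and \ref{one} we prove our main tool.

\begin{TheoremA}
Let $E$ be a crepant divisor of $Z$, and let $W_E$ be the sum of the terms of $W$ on which $\gamma_E=1$. The valuation $\ord_E$ extends to a filtration of $A$ in which each arrow has degree $0$ or $1$, and
$$\gr_EA\cong \C Q/(\partial W_E).$$
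The ring $\gr_EZ$ is a normal Gorenstein domain, and $\gr_EA$ is a splitting NCCR of $\gr_EZ$.
\end{TheoremA}

In sections \ref{all} and \ref{classification} we apply this to every crepant divisor in turn. Let $W_0$ be the sum of the terms of $W$ on which $\gamma_E=1$ for \emph{all} $E$, and let $r$ be the rank of the subgroup of $H^1(Q,\mathbb Z)$ generated by the classes $\gamma_E$.

\begin{TheoremB}
The algebra $A$ degenerates to $A_0:=\C Q/(\partial W_0)$, which is a splitting NCCR of its center $Z_0$. The ring $Z_0$ has $g$ crepant divisors, and one of the following holds.
\begin{enumerate}
\item $r=3$. Then $Z_0$ is toric, $Q$ embeds in a two-torus, and, up to rescaling the arrows, $W_0$ is the superpotential of a consistent dimer model.
\item $r=2$. Then a two-dimensional torus acts effectively on $Z_0$, and $Z_0$ degenerates further to a Gorenstein toric ring whose polygon has width two and $g$ interior lattice points.
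\item $r=g=1$. Then $Z_0$ is the anticanonical ring of a del Pezzo surface of degree at least $3$ with at worst Du Val singularities.
\end{enumerate}
Case (1) holds whenever some moduli space of stable $A$-modules, for a generic stability parameter and dimension vector $(1,\dots,1)$, contains three compact divisors that meet pairwise.
\end{TheoremB}

If $Z$ is toric, the three cases say that the interior lattice points of its polygon span a plane, a line, or a point.

\begin{CorollaryC}
Suppose $Z$ has a splitting NCCR and $g\geq 2$. Then $Z$ degenerates to a Gorenstein toric ring with $g$ crepant divisors. In particular, there is an $f\in\m$ such that the pair $(\Spec Z,\operatorname{div}f)$ is log canonical.
\end{CorollaryC}

In case (1), $W$ is a dimer superpotential plus terms of higher degree for the grading $\sum_E\gamma_E$. Conversely, such a perturbation is subject to only one condition.

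\begin{PropositionD}
Let $(Q,W_0)$ be a consistent dimer model. Give the arrows nonnegative integer degrees so that $W_0$ is homogeneous and each cycle has positive degree. Let $W$ be $W_0$ plus terms of higher degree, and let $B$ be the completed superpotential algebra of $(Q,W)$. Then $B$ is a splitting NCCR of a complete local normal Gorenstein domain if and only if $e_1Be_1$ is commutative.
\end{PropositionD}

We mention the closest earlier work besides Bocklandt's. Iyama and Nakajima characterized abelian quotient singularities by the existence of a steady splitting NCCR \cite{IN}. Hille and Perling attached a toric surface to a full exceptional sequence of line bundles on a rational surface \cite{HP}. Their theorem is the nearest precedent for finding toric geometry in a non-toric situation, and the degree bound in case (3) is theirs for smooth surfaces.

Our method adapts the theory of helices on del Pezzo surfaces \cite[\S7]{VdB}, \cite{BS}. In particular, Nordskova and Van den Bergh showed that NCCRs of del Pezzo cones come from helices \cite{NV}. Here neither a grading nor a smooth surface is given in advance. For dimer algebras, the gradings in Theorem A are those given by interior perfect matchings; see \cite{IU}. We make no claim about NCCRs with summands of higher rank.

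\medskip
\textbf{Conventions:} The ground field is $\C$. Modules are right modules, paths are read right to left, and a cycle is an oriented cycle of positive length. MCM means maximal Cohen--Macaulay. A nonnegatively graded ring with $\C$ in degree zero is regarded as a singularity by localizing at its graded maximal ideal. A ring \emph{degenerates} to another if the second is obtained from the first by passing finitely many times to an associated graded ring. Each such step is the special fiber of a flat family, given by the Rees algebra.

\subsection{Splitting resolutions}\label{facts}

\begin{Definition}
Let $M_1,\dots,M_n$ be pairwise non-isomorphic reflexive fractional ideals of $Z$. The algebra $A=\End_Z(\bigoplus_iM_i)$ is a \emph{splitting NCCR} if it is an MCM $Z$-module and has global dimension $3$.
\end{Definition}

We view $e_jAe_i=\Hom_Z(M_i,M_j)$ as a fractional ideal; its intersection with $\rad A$ consists of the non-isomorphisms. Set $P_j:=e_jA$, and let $S_j$ be its simple top. The arrows $i\to j$ of $Q$ form a basis of $e_j(\rad A/\rad^2A)e_i$. We will use the following known results.

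\begin{enumerate}
\item[(F1)] $Z$ has rational, hence canonical, singularities \cite{SV}.
\item[(F2)] $A$ is $3$-Calabi--Yau \cite{IR}, \cite[\S7.2]{Gi}. Thus $S_j$ has a minimal projective resolution
\begin{equation}\label{res}
0\to P_j\to\bigoplus_{a:j\to i}P_i\to\bigoplus_{a:i\to j}P_i\to P_j\to S_j\to0 .
\end{equation}
\item[(F3)] The completion $\hat A$ is the quotient of the completed path algebra of $Q$ by the closed ideal generated by the cyclic derivatives $\partial_aW$, for a formal sum $W$ of cycles of length at least $3$ \cite[Theorems A and B]{VdB2}. We fix such a presentation.
\item[(F4)] For generic $\theta$, the moduli space $Y_\theta$ of $\theta$-stable $A$-modules of dimension vector $(1,\dots,1)$ is a projective crepant resolution of $\Spec Z$, and is derived equivalent to $A$ \cite[\S6]{VdB}.\footnote{Theorem 6.3.1 of \cite{VdB} concerns the main component. There is no other, by the argument of \cite[\S8]{BKR}. Indeed, a further stable module has $\Hom$ and $\Ext^3$ equal to zero against every module of the main component. It therefore corresponds to a shift of a sheaf supported on a nonzero compact divisor, which cannot have the class of a point.}
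\end{enumerate}

\begin{Example}
A $Y^{p,q}$ algebra with $p\geq3$ has $g=p-1$ and $r=2$. Non-toric splitting NCCRs exist over the singularities $uv=f_1\cdots f_m$ with $f_i\in(x,y)\setminus(x,y)^2$ \cite{IW}, and over the cone on a smooth cubic surface \cite{HP,BS}. The latter shows that $Z_0$ need not be toric in case (3). Perturbations of dimer superpotentials have also been studied in physics; see for example \cite{CS}.
\end{Example}

\section{The helix of a crepant divisor}\label{helix}

Fix a crepant divisor $E$. By (F1) and \cite[Corollary 1.4.3]{BCHM}, followed by passage to the ample model of $-E$, there is a projective birational morphism $X\to\Spec Z$ with $X$ normal, whose only exceptional divisor is $E$, and such that $-E$ is $\mathbb Q$-Cartier and ample. Then $E$ is the reduced closed fiber, and $U:=X\setminus E$ is the punctured spectrum of $Z$. Since $E$ is crepant, $X$ has canonical singularities and $\omega_X\cong\OO_X$.

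\subsection{Slopes}

For a Weil divisor $D$ on $X$, set
$$\cF(D):=\OO(D)/\OO(D-E),\qquad \mu(D):=-\frac{D\cdot E^2}{E^3}.$$
The sheaf $\cF(D)$ is torsion-free of rank one on $E$. The \emph{slope} $\mu$ is additive, vanishes on principal divisors, and satisfies $\mu(-E)=1$.

Rational surface singularities have finite class groups, so some multiple of $D$ is Cartier outside a finite subset of $E$. Thus $\mu(D)$ is a fixed positive multiple of the degree of $D$ on a general very ample curve in $E$.

\begin{Lemma}\label{slope}
Let $D$ be a Weil divisor on $X$.
\begin{enumerate}
\item If $D$ is nonzero and effective, and does not contain $E$, then $\mu(D)>0$.
\item If $\mu(D)<0$, then $H^0(E^\circ,\cF(D))=0$ for every open $E^\circ\subseteq E$ with finite complement.
\item If $\mu(D)<1$, then $H^i(X,\OO(D))\to H^i(U,\OO(D))$ is bijective for $i=0$ and injective for $i=1$.
\item If $\mu(D)>-1$, then $H^2(E,\cF(D))=0$ and $H^2(X,\OO(D))=0$.
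\end{enumerate}
\end{Lemma}

\begin{proof}
(1) $D$ meets the closed fiber $E$. The intersection is a curve, since $E$ is $\mathbb Q$-Cartier.

(2) A power of a nonzero section is a nonzero section of $\cF(kD)$. For suitable $k>0$, this sheaf restricts on a general very ample curve to a line bundle of negative degree, a contradiction.

(3) We have $H^0_E(\OO(D))=0$ and $H^1_E(\OO(D))=\varinjlim_kH^0(\OO(D+kE)/\OO(D))$. These quotients are filtered by the sheaves $\cF(D+kE)$ with $k\geq1$, which have no sections by (2).

(4) The dual of $H^2(\cF(D))$ is the space of sections of $\sHom_E(\cF(D),\omega_E)=\sExt^1_X(\cF(D),\OO_X)$. This sheaf is torsion-free on $E$. Dualizing the sequence that defines $\cF(D)$ shows that it agrees with $\cF(E-D)$ outside a finite set. Since $\mu(E-D)<0$, it has no sections by (2). The same applies to $D-kE$ for all $k\geq0$. The second assertion follows, because $H^2(\OO(D-kE))=0$ for large divisible $k$.
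\end{proof}

\begin{Lemma}\label{cm}
Suppose $|\mu(D)|<1$ and $N:=H^0(U,\OO(D))$ is an MCM $Z$-module. Then $R\Gamma(X,\OO(D))=N$, and $\OO(D)$ is an MCM sheaf.
\end{Lemma}

\begin{proof}
Since $H^1(U,\OO(D))=H^2_\m(N)=0$, the first assertion follows from Lemma \ref{slope}(3) and (4). The dual $N^*$ is also MCM, so likewise $R\Gamma(\OO(-D))=N^*$. By Grothendieck duality,
$$R\Gamma\big(R\sHom(\OO(D),\OO_X)\big)=\RHom_Z(N,Z)=N^*.$$
As $\OO(D)$ is reflexive, the only cohomology sheaves of $R\sHom(\OO(D),\OO_X)$ are $\OO(-D)$ and the finite length sheaf $\sExt^1(\OO(D),\OO_X)$. Comparing the two computations shows that the latter has no sections. It is therefore zero.
\end{proof}

\subsection{A derived equivalence}

Let $\mathcal H$ be the set of Weil divisors $D$ on $X$ such that $H^0(U,\OO(D))$ is one of the fractional ideals $M_i$. For each $i$, these divisors form a coset of $\mathbb ZE$. For $s\in\mathbb Q$, the \emph{window} at $s$ consists of the members of $\mathcal H$ with slope in $[s,s+1)$. It contains exactly one divisor $D_i$ for each $i$. Given a window, set
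$$\mu_i:=\mu(D_i),\qquad T:=\bigoplus_i\OO(D_i),\qquad\cA:=\sHom(T,T).$$
By Lemma \ref{cm}, $\cA$ is an MCM sheaf and $R\Gamma(\cA)=A$.

For nonzero $\varphi\in e_jAe_i$, write
$$\operatorname{div}\varphi+D_j-D_i=\Delta_\varphi+c(\varphi)E,$$
where $\Delta_\varphi$ is effective and does not contain $E$. Set
\begin{equation}\label{rho}
\rho(\varphi):=\mu(\Delta_\varphi)=c(\varphi)+\mu_j-\mu_i .
\end{equation}
Both $c$ and $\rho$ are nonnegative, and additive on products. By Lemma \ref{slope}(1), $\rho(\varphi)>0$ unless $\varphi$ is an isomorphism. On $e_iAe_i=Z$ we have $c=\rho=\ord_E$.

The next proof uses the Calabi--Yau argument of \cite{BKR}.

\begin{Proposition}\label{equiv}
For any window, $R\Gamma:D^b(\operatorname{coh}\cA)\to D^b(\operatorname{mod}A)$ is an equivalence. A coherent $\cA$-module that is MCM over $\OO_X$ is locally projective.
\end{Proposition}

\begin{proof}
Since $A$ has finite global dimension and $R\Gamma(\cA)=A$, the left adjoint $\Psi=-\otimes_A^L\cA$ is fully faithful and takes values in perfect complexes. Suppose $R\Gamma(K)=0$. The trace pairing gives $\cA\cong R\sHom_X(\cA,\OO_X)$, so
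$$\RHom_\cA(K,\cA)=\RHom_X(K,\OO_X)=\RHom_Z(R\Gamma(K),Z)=0.$$
Hence every object $F$ splits as $\Psi R\Gamma(F)\oplus K$ with $R\Gamma(K)=0$.

If $kE$ is Cartier, then $e_i\cA(kE)$ has local endomorphism ring $Z$ and has nonzero sections. It therefore lies in the image of $\Psi$. Consequently $R\Gamma(K)=0$ implies $R\Gamma(K(-kE))=0$ for all such $k$, and so $K=0$ since $-E$ is ample.

In particular, each coherent $\cA$-module $F$ locally has finite projective dimension. If $F$ is MCM, then $\sExt^{>0}_\cA(F,\cA)=\sExt^{>0}_X(F,\OO_X)=0$, so $F$ is locally projective.
\end{proof}

\subsection{Moving the window}

Lemma \ref{cm} says nothing when $|\mu(D)|\geq1$. The following proposition allows us to pass this boundary.

\begin{Proposition}\label{move}
Let $L\in\mathcal H$, and consider the window at $\mu(L)$. Then there is a locally split exact sequence
\begin{equation}\label{seq}
0\to\OO(L)\to T^2\to T^1\to\OO(L-E)\to0,
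\end{equation}
where $T^1$ and $T^2$ are sums of the sheaves $\OO(D_i)$. If $L=D_j$, then the maps are given by the matrices in \eqref{res}. Moreover, $\OO(L-E)$ is isomorphic at each closed point to one of the $\OO(D_i)$.
\end{Proposition}

\begin{proof}
Let $J$ be the set of vertices of minimal slope in the window. Set $\cP_D:=\sHom(T,\OO(D))$, and for $j\in J$ consider the $\cA$-module
$$\cS_j:=\cP_{D_j}/\cP_{D_j-E}=\bigoplus_i\cF(D_j-D_i).$$

(i) We first claim that, for $E^\circ\subseteq E$ open with finite complement, the $A$-module $H^0(E^\circ,\cS_j)$ is a direct sum of simples $S_i$ with $i\in J$. By Lemma \ref{slope}(2), it is supported on the vertices in $J$. By \eqref{rho}, a non-isomorphism $\varphi$ between two such vertices has $c(\varphi)>0$, and so acts on $\cS_j$ by zero. This proves the claim.

(ii) We claim that $R\Gamma(\cS_j)=S_j$. By Lemmas \ref{cm} and \ref{slope}(4), $\cP_{D_j}$ has no higher cohomology and $H^2(\cP_{D_j-E})=0$. Thus $\cS_j$ has no higher cohomology. Further, $\cS_j$ is indecomposable, since it is torsion-free on $E$ and its generic stalk is simple. By Proposition \ref{equiv}, $H^0(\cS_j)$ is then indecomposable. It is semisimple by (i), and its $j$-th component is nonzero. So it equals $S_j$.

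(iii) We claim that $\cS_j$ has depth $2$ at each closed point $p\in E$. Since $H^1(\cS_j)=0$, the local cohomology module $H^1_p(\cS_j)$ is a quotient of $H^0(E\setminus p,\cS_j)$. Suppose it is nonzero. Then it contains a nonzero $\cA_p$-submodule $\sigma$ of finite length, which we view as a sheaf supported at $p$. By (i), $R\Gamma(\sigma)$ is a sum of simples $S_i$ with $i\in J$. By (ii) and Proposition \ref{equiv}, $\sigma$ is a sum of the sheaves $\cS_i$. This is absurd, as these have support $E$.

By (iii), $\cP_{D_j-E}$ is MCM, hence locally projective. Its stalks are indecomposable, which gives the last assertion. By (ii), $R\Gamma(\cP_{D_j-E})=\rad P_j$. Applying $\Psi$ to the resolution of $\rad P_j$ in \eqref{res} therefore gives an exact sequence
$$0\to\cP_{D_j}\to\sHom(T,T^2)\to\sHom(T,T^1)\to\cP_{D_j-E}\to0 .$$
It is locally split, since its terms are locally projective. The functor $\sHom(T,-)$ is fully faithful on reflexive sheaves, also locally, and \eqref{seq} follows.
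\end{proof}

\begin{Proposition}\label{vanishing}
If $L,L'\in\mathcal H$ and $\mu(L')>\mu(L)-1$, then $H^{>0}(X,\OO(L'-L))=0$.
\end{Proposition}

\begin{proof}
Fix $L$. The slopes in $\mathcal H$ form a discrete set, so we may induct on $\mu(L')$. If $\mu(L')<\mu(L)+1$, apply Lemma \ref{cm}. Otherwise apply $\sHom(\OO(L),-)$ to the sequence \eqref{seq} that ends in $\OO(L')$. Its other terms have slopes in $[\mu(L')-1,\mu(L'))$. By induction, we obtain a finite left resolution of $\OO(L'-L)$ by sheaves without higher cohomology.
\end{proof}

\section{Degeneration along one divisor}\label{one}

In this section we prove Theorem A. Fix the window at $0$, and filter $A$ by
$$F^k(e_jAe_i):=H^0(X,\OO(D_j-D_i-kE))=\{\varphi\mid c(\varphi)\geq k\}.$$
Then $F^kA=A$ for $k\leq0$. Set $G:=\gr_EA$ and $R:=\gr_EZ$.

Since $-E$ is ample, $R$ is a finitely generated graded domain of dimension $3$ with $R_0=\C$, and $G$ is a finite $R$-module. Since $c$ is additive, $G$ is a ring of matrices over $\operatorname{Frac}R$. Its entries $e_jGe_i$ are nonzero fractional ideals, and $e_iGe_i=R$. Its graded radical is $\gr(\rad A)$, and its graded simples are the $S_j$.

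By \eqref{rho}, $G$ is also graded by $\rho$. Set $c_{ij}:=0$ if $\mu_i<\mu_j$, and $c_{ij}:=1$ otherwise. Each non-isomorphism in $e_jAe_i$ has $c\geq c_{ij}$.

\subsection{Resolutions of the vertex simples}

\begin{Lemma}\label{strict}
Filter \eqref{res} by placing the generator of the left term in degree $1$, that of each summand $P_i$ of the two middle terms in degree $c_{ij}$, and that of the remaining $P_j$ in degree $0$. Then the associated graded complex is a minimal projective resolution of $S_j$ over $G$.
\end{Lemma}

\begin{proof}
Let $K$ be the complex of projectives in \eqref{res}. The window at $\mu_j$ consists of the divisors $D_i-(1-c_{ij})E$. Hence $F^kKe_l$ is obtained by applying $\Hom_X(\OO(D_l+(k-1)E),-)$ to \eqref{seq} with $L=D_j$. For $k\geq1$ the result is exact, by Proposition \ref{vanishing}. For $k\leq0$ we have $F^kK=K$. Thus $\gr K$ resolves $S_j$. It is minimal because the entries of the differentials of $K$ lie in $\rad A$.
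\end{proof}

\begin{Lemma}\label{ties}
There are no arrows between vertices of equal slope. Consequently, the minimal generators and minimal relations of $G$ all have $\rho$-degree in the open interval $(0,1)$.
\end{Lemma}

\begin{proof}
Suppose $\mu_i=\mu_j$, allowing $i=j$. Apply $\Hom_X(-,\OO(D_i-E))$ to \eqref{seq} with $L=D_j$. By Proposition \ref{vanishing}, the map
$$\Hom(T^2,\OO(D_i-E))\to\Hom(\OO(D_j),\OO(D_i-E))=e_i(\rad A)e_j$$
is surjective. The components of $\OO(D_j)\to T^2$ are in $\rad A$. So are the components of any map $T^2\to\OO(D_i-E)$, since $H^0(\OO(-E))=\m$. Therefore $e_i(\rad A)e_j\subseteq\rad^2A$, and there is no arrow $j\to i$.

By Lemma \ref{strict}, the minimal generators and relations from $i$ to $j$ have $\rho$-degree $c_{ij}+\mu_j-\mu_i$. They exist only if $i$ and $j$ are joined by an arrow. In that case $\mu_i\neq\mu_j$, and the degree lies in $(0,1)$.
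\end{proof}

\subsection{The center}

\begin{Proposition}\label{nccr}
$R$ is a normal Gorenstein domain, and $G$ is a splitting NCCR of $R$.
\end{Proposition}

\begin{proof}
The rings are graded, so we may localize at the graded maximal ideal $\mathfrak n$. By Lemma \ref{strict}, every simple $G$-module has projective dimension $3$. Thus $G$ is homologically homogeneous, and its center $R$ is normal \cite[Theorem 6.1]{BH}.

Let $\mathbf x$ be a maximal $G$-regular sequence in $\mathfrak n$, of length $d$. Then $G/\mathbf xG$ has projective dimension $d$ and contains a simple module. As $\Ext^3_G$ is right exact, $d=3$. So $G$ is MCM. If $N$ is any MCM left or right $G$-module, then $\operatorname{pd}(N/\mathbf xN)=\operatorname{pd}N+3$, so $N$ is projective.

In particular, $\Hom_R(e_jG,\omega_R)$ is an indecomposable projective left module. By Lemma \ref{strict},
$$\Hom_G(S_j,H^3_{\mathfrak n}(e_jG))=\Ext^3_G(S_j,e_jG)\neq0 .$$
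Local duality then gives an isomorphism $Ge_j\cong\Hom_R(e_jG,\omega_R)$. It has the form $x\mapsto\tau(-\cdot x)$, for some $\tau:e_jGe_j\to\omega_R$. Its $j$-th component shows that $\tau:R\to\omega_R$ is an isomorphism, so $R$ is Gorenstein. Its $i$-th component shows that $e_iGe_j$ is the inverse of the fractional ideal $e_jGe_i$.

Let $d_{ji}$ be the valuation of $e_jGe_i$ at a height one prime. Then $d_{ij}=-d_{ji}$ and $d_{ki}\leq d_{kj}+d_{ji}$, whence $d_{ji}=d_{j1}-d_{i1}$. As $G$ is reflexive, $G=\End_R(\bigoplus_ie_iGe_1)$.
\end{proof}

\subsection{The superpotential}

\begin{proof}[Proof of Theorem A]
It remains to find the presentation of $G$. The filtration $F$ defines the $\m$-adic topology, so $G=\gr\hat A$. By Lemma \ref{strict}, for one choice of arrows in $A$ we have $c(a)=c_{ij}$ for each $a:i\to j$, and the leading terms of the arrows minimally generate $G$.

The arrows in (F3) differ from these by an invertible linear substitution and by sums of products of radical elements. Such a product in $e_j\hat Ae_i$ has $c\geq c_{ij}$, and its component of degree $c_{ij}$ lies in the square of the radical of $G$. So the same conclusion holds for the arrows in (F3). In particular, $c$ defines a cochain on $Q$ with values in $\{0,1\}$. It represents $\gamma_E$, and is positive on each cycle.

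Let $I$ be the ideal of relations of $\hat A$, and let $I_0$ be the kernel of $\C Q\to G$. By successive approximation, $F^k\hat A$ is the closed span of the paths with $c\geq k$. Hence the homogeneous elements of $I_0$ are exactly the lowest components of elements of $I$. This gives $\partial_aW_E\in I_0$.

Conversely, $I_0$ is generated in $\rho$-degree less than $1$, by Lemma \ref{ties}. If $p$ is a cycle with $c(p)\geq2$, then $\partial_ap$ has $\rho$-degree $c(p)-\rho(a)>1$. So any component of $\rho$-degree less than $1$ of an element of $I$ lies in $(\partial W_E)$. Therefore $I_0=(\partial W_E)$.
\end{proof}

\begin{Remark}\label{matching}
We record two consequences of the proof.
\begin{enumerate}
\item $G$ has $|Q_1|$ minimal relations, so each $\partial_aW_E$ is nonzero. Thus every arrow lies on a cycle with $\gamma_E=1$.
\item $F^k\hat Z$ is the closed span of the cycles at a fixed vertex with $\gamma_E\geq k$, for $k\geq 1$. Thus $\gamma_E$ determines $E$.
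\end{enumerate}
The number $\rho(a)$ is the normalized degree of the zero locus of $a$, and these numbers sum to $1$ on each term of $W_E$. This agrees with the interpretation of $R$-charges as volumes discussed in \cite[\S7.1]{Beil}.
\end{Remark}

\section{Degeneration along all divisors}\label{all}

To iterate Theorem A, we must compare the crepant divisors of $Z$ with those of $\gr_EZ$.

\begin{Lemma}\label{count}
The antisymmetrized adjacency matrix of $Q$ has rank $2g$. In particular, $\gr_EZ$ has $g$ crepant divisors.
\end{Lemma}

\begin{proof}
By \eqref{res} and (F4), this matrix represents the Euler form on the sheaves supported on the closed fiber of $Y_\theta$. By Riemann--Roch, the sheaves of dimension at most one span an isotropic subspace of codimension $g$. Its pairing with the quotient is, up to sign, the intersection pairing between compact curves and compact divisors. This pairing has rank $g$ by the negativity lemma. The second assertion follows because $A$ and $\gr_EA$ have the same quiver.
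\end{proof}

\begin{Lemma}\label{transport}
The crepant divisors of $Z$ and of $\gr_EZ$ define the same set of classes in $H^1(Q,\mathbb Z)$.
\end{Lemma}

\begin{proof}
Both sets have $g$ elements, by Lemma \ref{count} and Remark \ref{matching}(2). It therefore suffices to take a crepant divisor $E'$ of $Z$ and find a crepant divisor of $\gr_EZ$ with class $\gamma_{E'}$. Let $c$ and $c'$ be the cochains attached to $E$ and $E'$ in section \ref{one}. Let $Q'$ be the subquiver of $Q$ with all the vertices and with the arrows on which $c'=0$. It has no cycles.

At a general point $x\in E'$, the order $\cA$ attached to $E'$ is a matrix algebra. Its simple module gives an $A$-module $N_x$ of dimension vector $(1,\dots,1)$, whose nonzero arrows are those of $Q'$. By Proposition \ref{equiv}, the $N_x$ are indecomposable and pairwise non-isomorphic. Thus $Q'$ is connected, and there is a generic $\theta$ for which all representations of $Q'$ of this dimension vector with nonzero arrows are stable. Let $V$ be the closure of $\{N_x\}$ in the moduli space of $\theta$-stable representations of $Q'$. It is a projective surface.

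Let $V_t$ be the translate of $V$ under the rescaling $a\mapsto t^{-c(a)}a$. Write $W=\sum_{k\geq1}W^{(k)}$ according to $c$-degree. The points of $V_t$ satisfy the equations $\sum_kt^{k-1}\partial_aW^{(k)}=0$, which are finite sums on $Q'$. Hence the flat limit $V_0$ is a surface consisting of $\theta$-stable $\gr_EA$-modules on which all cycles act by zero. By (F4) for $\gr_EA$, it contains a crepant divisor $E''$ of $\gr_EZ$.

On this moduli space, each arrow $a$ is a section of a line bundle; let $c''(a)$ be its order along $E''$. Then $c''$ represents $\gamma_{E''}$, and $c''\geq c'$. By Remark \ref{matching}(1), each arrow lies on a cycle $p$ with $c''(p)=1$. Since $c'(p)\geq1$, we conclude that $c''=c'$.
\end{proof}

\begin{Theorem}\label{limit}
$A$ degenerates to $A_0=\C Q/(\partial W_0)$, which is a splitting NCCR of its center $Z_0$. Each class $\gamma_E$ defines a positive grading of $Z_0$. The crepant divisors of $Z_0$ are precisely the $g$ valuations given by these gradings.
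\end{Theorem}

\begin{proof}
By Lemma \ref{transport}, we may apply Theorem A to the $g$ classes $\gamma_E$ in succession. Each step preserves $Q$ and deletes the terms of the superpotential with $\gamma_E>1$. The resulting superpotential $W_0$ is homogeneous for each $\gamma_E$. The last assertion follows from Lemma \ref{transport} and Remark \ref{matching}(2).
\end{proof}

\section{Classification}\label{classification}

We now prove Theorem B. All cycles are nonzero in $A_0$. Since $Q$ is strongly connected, the cycles at a single vertex generate $H_1(Q,\mathbb Z)$. The classes $\gamma_E$ therefore grade $Z_0$ by a lattice $\Lambda$ of rank $r$, which is generated by the weights that occur. Hence $r\leq\dim Z_0=3$.

By Remark \ref{matching}(1), $W_0\neq0$. All its terms have the same weight $w\in\Lambda$, and $\gamma_E(w)=1$ for each $E$. In particular, $r=1$ if and only if $g=1$.

\subsection{Dimer models}

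\begin{Proposition}\label{three}
If $r=3$, then $Z_0$ is toric and, up to rescaling the arrows, $W_0$ is the superpotential of a consistent dimer model.
\end{Proposition}

\begin{proof}
A three-dimensional torus acts effectively on the normal affine threefold $\Spec Z_0$, which is therefore toric. The rank one modules $e_iA_0e_1$ are graded. By Bocklandt's theorem \cite[\S2]{Bo1}, \cite{Bo2}, an NCCR of a Gorenstein toric threefold given by graded rank one modules is the algebra of a consistent dimer model on a torus. Its arrows are the indecomposable monomials. As weight spaces have dimension at most one, they are the arrows of $Q$ up to scalars.

Comparing the weights of the minimal relations in the two presentations shows that the faces have weight $w$. So each term of $W_0$ is equal in $A_0$ to a multiple of a face, and the underlying cycle is obtained from a face by successively applying dimer relations.

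Such a relation exchanges the two paths that complete an arrow $a$ to a face. If a cycle of weight $w$ contains one of these paths, then the rest of the cycle equals $a$ in $A_0$. It is then the arrow $a$ itself, since $a$ is indecomposable. Thus the relations take faces to faces, and $W_0$ is a linear combination of faces. Finally, $\partial_aW_0=0$ in $A_0$ forces the two faces containing $a$ to have opposite coefficients. So $W_0$ is a nonzero multiple of the dimer superpotential, and the scalar may be absorbed into the arrows with $c=1$.
\end{proof}

\begin{Proposition}
If three compact divisors of some $Y_\theta$ meet pairwise, then $r=3$.
\end{Proposition}

\begin{proof}
For a compact divisor $E\subset Y_\theta$, let $o_E(a)$ be the order of the arrow $a$ along $E$. Then $o_E$ represents $\gamma_E$, and takes values in $\{0,1\}$ by Remark \ref{matching}(1).

Suppose distinct divisors $E$ and $E'$ meet at $y$. The arrows that are nonzero at $y$ contain a spanning tree of $Q$, on which both $o_E$ and $o_{E'}$ vanish. Thus the nonzero class $\gamma_E-\gamma_{E'}$ has coordinates in $\{0,\pm1\}$ in a basis of $H^1(Q,\mathbb Z)$, and so is primitive. If $r\leq2$, the classes $\gamma_E$ lie on an affine line. But among three distinct collinear lattice points, the outer two have non-primitive difference.
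\end{proof}

\subsection{Rank two}

The argument below is in the language of torus actions of complexity one. The degeneration at its end is of the type considered in \cite{IS}.

\begin{Proposition}\label{two}
If $r=2$, then $Z_0$ degenerates to a Gorenstein toric ring whose polygon has width two and $g$ interior lattice points.
\end{Proposition}

\begin{proof}
The rational functions of weight zero form the function field of a smooth projective curve $C$. For the grading $\gamma_E$, the surface $\Proj Z_0$ has rational singularities, has $H^1(\OO)=0$, and dominates $C$. Hence $C=\mathbb P^1$.

Let $\Omega$ be a homogeneous generator of $\omega_{Z_0}$. The log discrepancy of the valuation defined by a positive grading is the degree of $\Omega$. Since the $\gamma_E$ have log discrepancy $1$ and span $\Lambda^*_{\mathbb Q}$, the weight of $\Omega$ is $w$. Choose a nonzero $f\in Z_0$ of weight $w$, such as a term of $W_0$. Choose a homogeneous rational function $x$ so that the weights of $x$ and $f$ form a basis of $\Lambda$. Then
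$$\Omega=f\,\eta\wedge\frac{dx}{x}\wedge\frac{df}{f}$$
for a rational $1$-form $\eta$ on $C$.

A torus-invariant divisorial valuation $v$ is given by a point $p\in C$ and a primitive integer vector $(b,v(x),v(f))$ with $b\geq0$, where $v$ restricts to $b\ord_p$ on $\C(C)$. We say that $v$ \emph{lies over} $p$ if $b>0$, and is \emph{horizontal} if $b=0$. It is monomial in $x$, $f$, and a local parameter at $p$. Its log discrepancy is therefore
\begin{equation}\label{logdisc}
v(f)+b(1+\ord_p\eta).
\end{equation}
By Theorem \ref{limit}, every crepant divisor of $Z_0$ is horizontal.

(i) We may assume $\eta=dz/z$ for a coordinate $z$ on $C$. Some prime divisor of $\Spec Z_0$ lies over each $p\in C$, since otherwise $Z_0$ would contain a nonconstant function of weight zero. For this divisor, \eqref{logdisc} equals $1$ and $v(f)\geq0$. So $\ord_p\eta\leq0$ for all $p$. Up to a scalar, then, $\eta=dz/z$ or $\eta=dz$. In the second case $v(f)=1+b$ for the prime divisors over $\infty$. Thus $fz\in Z_0$, and we replace $f$ by $fz$.

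By \eqref{logdisc}, the invariant prime divisors over $p\neq0,\infty$ now have $b=1$ and $v(f)=0$. All other invariant prime divisors have $v(f)=1$.

(ii) We claim that $b=1$ also for the prime divisors over $0$ and $\infty$. By symmetry, consider $0$. The valuations with $v(f)=1$ that are horizontal or lie over $0$ correspond to the lattice points $(v(x),b)$ of a half-plane. They all have log discrepancy $1$. Their value on a fixed homogeneous element is an affine function of $(v(x),b)$.

The crepant divisors are those points that are positive on the graded maximal ideal. They are therefore $g\geq2$ consecutive lattice points of the line $b=0$. Take two adjacent ones, and suppose $u$ is a prime divisor with $b\geq2$. By Pick's theorem, the triangle they span with $u$ contains a further lattice point, necessarily with $b>0$. This valuation is positive on the graded maximal ideal, because $u$ is nonnegative there and the other two vertices are positive. It is thus a crepant divisor that is not horizontal, a contradiction.

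(iii) For $m\in\Lambda$, let $\chi^m$ be the Laurent monomial in $x$ and $f$ of weight $m$. Let $d_p(m)$ be the minimum of $v(\chi^m)$ over the prime divisors $v$ lying over $p$. If some horizontal prime divisor is negative on $\chi^m$, then $(Z_0)_m=0$. Otherwise, by (i) and (ii),
$$(Z_0)_m=H^0\Big(\mathbb P^1,\ \sum_pd_p(m)\,p\Big)\chi^m .$$
Filter these spaces by the order of vanishing at $z=0$. After adding a large multiple of $\gamma_E$, this is the filtration of a valuation centered at the origin. The associated graded ring is spanned by the monomials $z^\beta\chi^m$ such that $v(\chi^m)\geq0$ for each horizontal prime divisor $v$, and
$$-d_0(m)\leq\beta\leq\sum_{p\neq0}d_p(m).$$
Each $d_p$ is a minimum of finitely many integral linear forms, and almost all $d_p$ are zero. These conditions therefore say that finitely many integral linear forms in $(m,\beta)$ are nonnegative. Each form has $\beta$-coefficient $-1$, $0$, or $1$, and by (i) takes the value $1$ on $(w,0)$.

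So the ring is the Gorenstein toric ring of a lattice polygon lying between heights $-1$ and $1$, and attaining both. Its interior lattice points are the $\xi\in\Lambda^*$ with $\xi(w)=1$ that grade $Z_0$ positively. These are the $g$ crepant divisors of $Z_0$.
\end{proof}

\subsection{Rank one}

\begin{Proposition}
If $g=1$, then $Z_0$ is the anticanonical ring of a del Pezzo surface of degree at least $3$ with at worst Du Val singularities.
\end{Proposition}

\begin{proof}
Let $X$ be as in section \ref{helix}. No exceptional divisor over $X$ with center in $E$ has discrepancy zero. Hence $X$ is regular at the generic point of each curve in $E$, and is compound Du Val at each closed point \cite[\S5.3]{KM}. So $E$ is Cartier outside a finite set of hypersurface singularities. The link of a three-dimensional hypersurface singularity is simply connected \cite[Theorem 5.2]{Mi}, so the $\mathbb Q$-Cartier divisor $E$ is Cartier.

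By adjunction and Proposition \ref{vanishing}, $Z_0=\gr_EZ=\bigoplus_{k\geq 0}H^0(E,\omega_E^{-k})$. This ring has rational singularities by (F1), so the Gorenstein surface $E$ has at worst Du Val singularities.

Its degree is $d=E^3$. For each arrow $a$, the number $d\rho(a)=-\Delta_a\cdot E^2$ is a positive integer. A term of $W_0$ has at least three arrows, and their values of $\rho$ sum to $1$. Therefore $d\geq3$.
\end{proof}

This completes the proof of Theorem B.

\subsection{Toric degenerations and the converse}

\begin{proof}[Proof of Corollary C]
The first assertion follows from Theorem \ref{limit} and Propositions \ref{three} and \ref{two}. In the toric ring obtained, the reduced toric boundary is the divisor of a monomial of weight $w$, and the resulting pair is log canonical. This monomial is the iterated leading form of some $f\in\m$. By inversion of adjunction \cite{Ka}, log canonicity passes from the special fiber to the general fiber in each Rees family.
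\end{proof}

\begin{proof}[Proof of Proposition D]
The condition is clearly necessary. For the converse, let $A_0$ be the dimer algebra and $Z_0$ its center. The Ginzburg dg algebra of $(Q,W_0)$ has cohomology only in degree zero \cite{Da}, \cite[Theorem 5.3.1]{Gi}. It is the associated graded of the completed Ginzburg dg algebra of $(Q,W)$, for a complete filtration. Hence $\gr B=A_0$, and $B$ has global dimension at most $3$.

Suppose $Z':=e_1Be_1$ is commutative. Since $\gr Z'=Z_0$, it is a complete local normal Gorenstein domain of dimension $3$. Each right $Z'$-module $e_iBe_1$ is MCM, because its associated graded module is. It has rank one, because left multiplication by a path from $i$ to $1$ embeds it in $Z'$.

Left multiplication gives a filtered homomorphism $B\to\End_{Z'}(Be_1)$. The composition
$$A_0=\gr B\to\gr\End_{Z'}(Be_1)\hookrightarrow\End_{Z_0}(A_0e_1)=A_0$$
is the identity. By completeness, $B\cong\End_{Z'}(Be_1)$. Finally, $B$ is MCM over $Z'$ since $A_0$ is MCM over $Z_0$.
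\end{proof}

\end{document}
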